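\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}

\begin{document}
\title{Cyclotron resonance mass and Shubnikov-de Haas mass of a 2D
electron layer at a heterojunction in in-plane magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that cyclotron resonance and the thermal damping of
Shubnikov-de Haas oscillations measure two different masses when an
electron layer is placed in an in-plane magnetic field. An exact
many-body sum rule ties the resonance to the screened polarizability of
the layer. In the self-consistent Hartree theory of a single Fermi
contour, the resonance mass lies strictly between the band mass and the
Shubnikov-de Haas mass, for any confinement and any in-plane field. At a
hard-wall heterojunction whose electron concentration is 6 to 20 times
the depletion charge, its weak-field increase is less than 3/4 of that
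of the Shubnikov-de Haas mass. For the triangular well we prove that the
mass increases at all fields and concentrations, and ultimately grows as
$B_\parallel^{3/4}/(\ln B_\parallel)^{1/4}$.
\end{abstract}
\maketitle

The electron layer at a $\rm GaAs/Al_xGa_{1-x}As$ interface is about ten
nanometres thick. This thickness does not affect the cyclotron motion in
a perpendicular magnetic field. An in-plane field $B_\parallel$,
directed along $y$, couples the motion along $x$ to the motion in the
confining potential $V(z)$ and turns the Fermi circle into an egg-shaped
contour. A weak perpendicular component $B_\perp$ drives the electrons
around this contour with the frequency $\omega_c=eB_\perp/m_c$, where
$e>0$. The mass $m_c$ and the density of states $g$ follow from the area
$S_F$ inside the contour \cite{Ons,Smr},
\begin{equation}
\label{mc}
m_c=\frac{\hbar^2}{2\pi}\frac{\partial S_F}{\partial E},\qquad
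g=\frac{m_c}{\pi\hbar^2}.
\end{equation}
The derivative is taken at a fixed potential. It gives the spacing of
Landau levels and hence the thermal damping of Shubnikov-de Haas (SdH)
oscillations.

Smr\v{c}ka {\it et al.} \cite{Src} found that the mass grows by almost
5\% at $B_\parallel=5$~T. They used both SdH damping and cyclotron
resonance, and compared both sets of data with a numerical
self-consistent evaluation of (\ref{mc}). Later resonance experiments
\cite{Aik} were described by a one-electron parabolic well \cite{Gon},
which is exactly solvable \cite{Maan}. For other wells, second-order
perturbation theory expresses the mass through the one-electron
polarizability \cite{SH,Sta,Shu}, and Ref.~\cite{Sta} adds a
phenomenological extension to stronger fields. It is also known that the
cyclotron mode couples to the depolarization-shifted intersubband mode
at small tilt angles \cite{Zal}, and that Kohn's theorem \cite{Kohn}
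extends to parabolic wells \cite{BJH}. These two results are the closest
to ours. They indicate that screening matters, but they do not compare
the two measured masses for a general well in a strong field.

Here we make this comparison analytically. Let $m$ be the band mass and
$m_r=eB_\perp/\omega_r$ the mass given by the lowest absorption line.
Let $\alpha$ be the static polarizability per electron along $z$,
including screening, in the actual magnetic field. Our main result is
\begin{equation}
\label{main}
m<\sqrt{m(m+\alpha B_\parallel^2)}\le m_r<m_c
\qquad(B_\parallel\ne0).
\end{equation}
The first two inequalities are exact for interacting electrons at any
tilt angle. The third holds in the quasiclassical Hartree theory
whenever there is a single Fermi contour. The difference between the
masses is of the same order as the whole effect. For a heterojunction
with an impenetrable barrier, electron concentration $N_e$ and depletion
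charge $N_d$ per unit area, the same theory gives
\begin{equation}
\label{ratio}
R\equiv\lim_{B_\parallel\to0}\frac{m_r-m}{m_c-m}<\frac34
\qquad(6\le N_e/N_d\le20).
\end{equation}
This range includes the sample of Ref.~\cite{Src}. Finally, for the
lowest subband of the triangular well $V=Fz$, $z>0$, at any fixed $N_e$,
we prove
\begin{equation}
\label{tri}
\frac{dm_c}{dB_\parallel}>0\quad(B_\parallel>0),\qquad
\frac{m_c}{m}\sim\Big(4\beta^2\ln\frac1\beta\Big)^{-1/4}
\quad(B_\parallel\to\infty),
\end{equation}
where $\beta=mF/(\hbar e^3B_\parallel^3)^{1/2}$. Throughout, the band is
parabolic, the temperature is zero, and disorder and spin splitting are
neglected.

We start with the cyclotron resonance. Consider $N$ electrons in an
arbitrary potential $V(z)$, with magnetic periodic boundary conditions
in the plane and any interaction invariant under in-plane translations.
Let $\Pi_x,\Pi_y$ be the components of the total kinetic momentum,
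$Z=\sum_iz_i$, $P=\Pi_x-eB_\parallel Z$ and $\omega_\perp=eB_\perp/m$.
The internal forces cancel, so that
\begin{equation}
\label{eom}
\dot P=-\omega_\perp\Pi_y,\qquad \dot\Pi_y=\omega_\perp\Pi_x,\qquad
[\Pi_x,\Pi_y]=-i\hbar NeB_\perp,\qquad [\Pi_y,Z]=0.
\end{equation}
For Hermitian operators define
\begin{equation}
(A,C)=2\,{\rm Re}\sum_{\omega_n>0}
\frac{\langle0|A|n\rangle\langle n|C|0\rangle}{\hbar\omega_n},
\end{equation}
where $\hbar\omega_n$ are the exact excitation energies. In this
notation $\alpha=e^2(Z,Z)/N>0$. Being a time derivative, $\Pi_y$ has no
matrix elements between states of equal energy. Completeness therefore
gives $(\dot A,C)=\langle[A,C]\rangle/i\hbar$ whenever $A$ or $C$ is
$\Pi_y$. With (\ref{eom}) we obtain $(\Pi_y,\Pi_y)=(\Pi_x,\Pi_x)=Nm$ and
$(\Pi_x,Z)=0$, and consequently $(P,P)=N(m+\alpha B_\parallel^2)$.

For radiation polarized along $y$, the line $n$ has the oscillator
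strength $f_n=2|\langle n|\Pi_y|0\rangle|^2/Nm\hbar\omega_n$ and the
apparent mass $m_n=eB_\perp/\omega_n$. By (\ref{eom}), the moduli of the
matrix elements of $\Pi_x$ and $P$ are those of $\Pi_y$ multiplied by
$m/m_n$ and $m_n/m$, respectively. Thus
\begin{equation}
\label{sum}
\sum_nf_n=1,\qquad \sum_n\frac{f_n}{m_n^2}=\frac1{m^2},\qquad
\sum_nf_nm_n^2=m(m+\alpha B_\parallel^2).
\end{equation}
Since $m_r$ is the largest $m_n$ with $f_n>0$, the first two
inequalities in (\ref{main}) follow. If all other lines lie at or above
a frequency $\Omega>\omega_\perp$, we can also sum the non-negative
terms $f_n(m_r^2-m_n^2)(m^2\omega_\perp^2/\Omega^2-m_n^2)/m_n^2$. This
encloses the resonance from both sides,
\begin{equation}
\label{two}
\frac{\alpha B_\parallel^2}{m}\le\frac{m_r^2}{m^2}-1\le
\frac{\alpha B_\parallel^2/m}{1-\omega_\perp^2/\Omega^2}.
\end{equation}
The upper bound is attained by the parabolic well, which has only two
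lines.

The relation to the SdH mass requires a description of the moving Fermi
contour. We use the Hartree approximation with fixed impurity charges,
and let $B_\perp\to0$ at an arbitrary $B_\parallel>0$. Only the lowest
subband is occupied. Its normalized densities $\rho_k(z)$, $k=k_x$,
belong to the ground states of
\begin{equation}
\label{hk}
h(k)=\frac{p_z^2}{2m}+\frac{(\hbar k+eB_\parallel z)^2}{2m}+V(z).
\end{equation}
We assume that the Fermi contour is a single closed curve on which the
velocity does not vanish. It need not be convex. We label its points by
the phase $\theta$ of the cyclotron motion, counted from the $k_x$ axis,
and denote averages over $\theta$ by $\langle\ldots\rangle$. Then $k$ is
even in $\theta$ and monotonic on $(0,\pi)$, while
$v_y=-(\hbar/m_c)\,dk/d\theta$ is odd. Integration by parts over the
Fermi sea gives $g\langle v_y^2\rangle=N_e/m$.

A change $\nu(\theta)\,\delta(E-E_F)$ of the occupation, with
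$\langle\nu\rangle=0$, moves charge across the layer, because $\rho_k$
depends on $k$. The resonance frequency vanishes with $B_\perp$, so the
wave functions follow adiabatically. The changes of the density and the
potential obey
\begin{equation}
\delta n=g\langle\nu\rho_k\rangle-\chi\,\delta V,\qquad
\delta V''=-\frac{e^2}{\varepsilon}\,\delta n .
\end{equation}
Here $\varepsilon$ is the permittivity, $\delta V'$ vanishes outside the
layer, and $\chi$ describes the deformation of the wave functions at
fixed occupation. Each of them is a ground state, so $\chi$ is symmetric
and non-negative. The energy on the contour changes by
${\cal F}\nu=\int\rho_k\,\delta V\,dz$, and we fix the constant in
$\delta V$ by $\langle{\cal F}\nu\rangle=0$. For two deformations,
\begin{equation}
\label{pos}
g\langle\nu_1{\cal F}\nu_2\rangle=\int\Big(\frac{\varepsilon}{e^2}\,
\delta V_1'\,\delta V_2'+\delta V_1\,\chi\,\delta V_2\Big)dz .
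\end{equation}
Hence ${\cal F}$ is symmetric and non-negative, and
$\langle\nu{\cal F}\nu\rangle$ vanishes only if
$\langle\nu\rho_k(z)\rangle=0$ for all $z$. Moreover, ${\cal F}$
annihilates odd functions of $\theta$ and produces only even ones.

The linearized Landau-Silin kinetic equation \cite{PN} in an electric
field ${\cal E}$ along $y$ reads
$\dot\nu+\omega_c\partial_\theta(1+{\cal F})\nu=-e{\cal E}v_y$.
Eliminating the even part of $\nu$, we find for its odd part
\begin{equation}
\ddot\nu_o+\omega_c^2{\cal L}\nu_o=-e\dot{\cal E}v_y,\qquad
{\cal L}=-\partial_\theta(1+{\cal F})\partial_\theta .
\end{equation}
The current is $-eg\langle v_y\nu_o\rangle$. Let $\Lambda_n$ and
$\phi_n$ be the eigenvalues and normalized odd eigenfunctions of
${\cal L}$. The absorption lines then have $m_n=m_c/\sqrt{\Lambda_n}$
and $f_n=\langle v_y\phi_n\rangle^2/\langle v_y^2\rangle$.

Since ${\cal L}\ge-\partial_\theta^2$, the minimax principle gives
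$\Lambda_n\ge n^2$. The equality $\Lambda_1=1$ would require
$\phi_1\propto\sin\theta$ and $\langle\rho_k\cos\theta\rangle=0$. The
centroid $\bar z_k$ of $\rho_k$ would then satisfy
$\langle\bar z_k\cos\theta\rangle=0$. But $k$ enters (\ref{hk}) as a
uniform force along $z$, so $\bar z_k$ decreases strictly with $k$. It
is therefore strictly monotonic on $(0,\pi)$ and cannot be orthogonal to
$\cos\theta$. Thus $\Lambda_1>1$ and $m_r<m_c$.

It remains to check that the approximation preserves the last sum rule
in (\ref{sum}). With $\tilde k=k-\langle k\rangle$, the above
expressions for $v_y$ and $\langle v_y^2\rangle$ give
\begin{equation}
\label{sumH}
\sum_nf_nm_n^2=m_c^2\,\frac{\langle v_y{\cal L}^{-1}v_y\rangle}
{\langle v_y^2\rangle}
=m\,\frac{g\hbar^2}{N_e}\langle\tilde k(1+{\cal F})^{-1}\tilde k\rangle .
\end{equation}
A static perturbation $-v_0\hbar k$ at $B_\perp=0$ produces
$(1+{\cal F})\nu=v_0\hbar\tilde k$. The factor multiplying $m$ in
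(\ref{sumH}) is thus the induced momentum $\hbar k$ per electron,
divided by $v_0$. Completing the square in (\ref{hk}) shows that the
same perturbation amounts to a shift of $\hbar k$ by $mv_0$ and an added
potential $eB_\parallel v_0z$. This potential displaces the layer by
$-\alpha B_\parallel v_0/e$. In equilibrium the mean of
$\hbar k-mv_0+eB_\parallel z$ vanishes, so the induced momentum is
$(m+\alpha B_\parallel^2)v_0$, as required. This completes the
derivation of (\ref{main}). Since $m_n\le m_c/n$, the sum rule also
gives $f_1>(4m^2/m_c^2-1)/3$, so the lowest line dominates the spectrum
when the mass increase is moderate.

The size of the effect is most easily found in weak in-plane fields. Up
to terms of order $B_\parallel^3$ the contour is an ellipse, with the
masses $m+\alpha_0B_\parallel^2$ and $m$ \cite{SH}, and
$v_y\propto\sin\theta$. Here $\alpha_0$ is the polarizability in the
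{\it frozen} self-consistent potential. The variation of $\rho_k$ along
the contour is $O(B_\parallel)$, so ${\cal F}=O(B_\parallel^2)$ and
$1-f_1=O(B_\parallel^4)$. To leading order, therefore,
\begin{equation}
\label{weak}
m_c-m=\tfrac12\alpha_0B_\parallel^2,\qquad
m_r-m=\tfrac12\alpha B_\parallel^2,\qquad R=\alpha/\alpha_0 ,
\end{equation}
with both polarizabilities taken at zero field.

To bound $R$ we describe the response by a displacement field, as in
quantum continuum mechanics \cite{Tao}. Let $\rho=\psi^2$ be the ground
state density in a potential $V$ on $z>0$, with $\psi(0)=0$. The
Schr\"odinger equation implies
\begin{equation}
\label{p}
p\equiv-\frac{\hbar^2}{4m}\rho\,(\ln\rho)''=\int_z^\infty\rho V'dz .
\end{equation}
Move the density by $z\to z+u(z)$, with $u(0)=0$ and $w=u'$. The kinetic
energy becomes
$(\hbar^2/8m)\int\rho\,[\rho'/\rho-w'/(1+w)]^2(1+w)^{-2}dz$. After one
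integration by parts its second variation is $K$, and that of the total
energy at fixed $V$ is $K_0$, where
\begin{equation}
\label{K}
K[u]=\int\Big(\frac{\hbar^2}{4m}\rho\,w'^2+3pw^2\Big)dz,\qquad
K_0[u]=K[u]+\int\rho V''u^2dz .
\end{equation}
Accordingly, $\alpha_0/e^2=\max_u(2\int\rho u\,dz-K_0[u])$.

For the heterojunction put $q(z)=\int_z^\infty\rho\,dz$,
$F_e=e^2N_e/\varepsilon$ and $\gamma=2N_d/N_e$. As usual, the depletion
field is taken constant across the electron layer. Then
\begin{equation}
V'=F_e(q+\gamma/2),\qquad V''=-F_e\rho,\qquad
p=\tfrac12F_e\,q(q+\gamma).
\end{equation}
The electrostatic energy per electron is
$\frac12F_e\int q(q+\gamma)dz$. It is linear in $u$, because the
displacement carries $q$ along and multiplies $dz$ by $1+w$. The
screened polarizability is therefore
$\alpha/e^2=\max_u(2\int\rho u\,dz-K[u])$.

Let $u$ be the screened linear response to the force $3F_e/2$, and
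$a=\int\rho u\,dz=\int qw\,dz$. Stationarity under the variations
$\delta u=z$ and $\delta u=u$ gives
\begin{equation}
\label{con}
\int q\,[(q+\gamma)w-1]\,dz=0,\qquad
\int q\,[(q+\gamma)w^2-w]\,dz\le0 .
\end{equation}
Using multiples of $u$ as trial functions for $\alpha_0$, we find
$R\le K_0[u]/K[u]=1-(2/3a)\int\rho^2u^2dz$. To prove (\ref{ratio}) we
must show that $\Delta=\frac23\int\rho^2u^2dz-a/4$ is positive for
$1/10\le\gamma\le1/3$.

We insert $(\rho u)^2\ge6\rho u\,q(1-q)-9q^2(1-q)^2$ into $\Delta$ and
use $\int\rho u\,q(1-q)dz=\int w\,(q^2/2-q^3/3)dz$. We then add the two
integrals (\ref{con}) with the factors $-3/4$ and $1/3$. The result is
\begin{equation}
\label{Del}
\Delta\ge\int q\Big[\frac{q+\gamma}{3}w^2-Yw+\frac34-6q(1-q)^2\Big]dz,
\qquad Y=\frac7{12}+\frac{3\gamma}4-\frac{5q}4+\frac{4q^2}3 .
\end{equation}
The minimum of the bracket over $w$ is
\begin{equation}
\Psi_\gamma(q)=\frac34-6q(1-q)^2-\frac{3Y^2}{4(q+\gamma)} .
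\end{equation}
At given $q$ and $w$ the bracket is linear in $\gamma$. It is thus
enough to show that $\int q\Psi_{1/10}\,dz$ and $\int q\Psi_{1/3}\,dz$
are positive for the actual density.

This density is not known in closed form, but it can be compared with an
explicit one. Regarded as a function of $q$, it obeys
$-\rho^2\rho_{qq}=4mp/\hbar^2$ by (\ref{p}). Put $t=(1-q)^{1/3}$ and
$\rho_*=qt^2/(1+t)$. Differentiation gives
\begin{equation}
-\rho_*^2\rho_{*qq}=\frac{2q^2M}{9(1+t)^5},\qquad
M=1+3t+t^2+5t^3+6t^4+2t^5 .
\end{equation}
The ratio $r=\rho^2\rho_{qq}/\rho_*^2\rho_{*qq}$ satisfies
\begin{equation}
\label{r}
\frac{d\ln r}{dt}=\frac{3\gamma t^2}{q(q+\gamma)}-\frac{M_1}{(1+t)M},
\qquad M_1=-2-10t+12t^2+14t^3+4t^4 .
\end{equation}
This is positive for $t\le3/5$, since $M_1/t^2$ increases and
$M_1(3/5)<0$. For $t\ge3/5$ we have $3\gamma/(q+\gamma)>1/3$, and it
suffices to check the sign of
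\begin{align}
D&=t^2(1+t)M-3qM_1\nonumber\\
&=6+30t-35t^2-44t^3-38t^4+42t^5+53t^6+20t^7+2t^8 .
\end{align}
There $D$ is convex, because $D''/t^3$ increases and $D''(3/5)>0$. Also
$D'(0.7)<0<D'(0.75)<8.1$ and $D(0.75)>0.49$. Hence
$D>0.49-0.05\times8.1>0$, and $r$ increases with $t$ on the whole
interval.

Now let $\eta=\rho/\rho_*$ and $W=\rho_*^2\eta_q$, so that
$W_q=|\rho_{*qq}|\rho_*(\eta^3-r)/\eta^2$. The Wronskian $W$ vanishes at
both ends, since $\rho\propto t^2$ at the wall and
$\rho\propto q|\ln q|^{1/3}$ in the Airy tail. Suppose that $W$ rises
from zero and is positive on some interval of $q$. There $\eta^3-r$
increases with $q$, so $W_q$ stays positive once it is positive, and $W$
cannot return to zero. Consequently $W\le0$, and $\eta$ is a
non-decreasing function of $t$.

Each of our two functions $\Psi$ changes sign exactly once, being
positive at small $t$. Indeed, with $s=q/(1-q)$ they equal, up to
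positive factors,
\begin{align}
\gamma=1/10:&\quad 7919s+47536-89006s^{-1}+7376s^{-2}-4801s^{-3},
\nonumber\\
\gamma=1/3:&\quad 71s+514-1061s^{-1}-148s^{-2}-52s^{-3},
\end{align}
and both expressions increase with $s$. Since $q\,dz=3(1+t)dt/\eta$, it
follows that
\begin{equation}
\int q\Psi\,dz\ge\frac{9}{2\eta_0}\,\overline\Psi,\qquad
\overline\Psi=\frac23\int_0^1\Psi\,(1+t)\,dt ,
\end{equation}
where $\eta_0$ is the value of $\eta$ at the zero of $\Psi$. The
remaining integrals are elementary. The averages of $q$, $q^2$ and $q^3$
are $7/10$, $81/140$ and $783/1540$. With $c=(1+\gamma)^{-1/3}$, that of
$1/(q+\gamma)$ is
\begin{equation}
J=\frac{c(1+c)}9\ln\frac{1+c+c^2}{(1-c)^2}
-\frac{2c(1-c)}{3\sqrt3}\arctan\frac{\sqrt3\,c}{2+c}.
\end{equation}
For $\gamma=1/10$ we get $J=1.689$ and
$\overline\Psi=0.8711-0.4760J=0.067$. For $\gamma=1/3$ we get $J=1.100$
and $\overline\Psi=1.6297-1.4661J=0.017$. Both are positive, which
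proves (\ref{ratio}).

We now turn to the full field dependence in the triangular well. In this
model the electric field of the electrons is neglected, so ${\cal F}=0$
and the fundamental line lies at $\omega_c$. We measure lengths in
$(\hbar/eB_\parallel)^{1/2}$ and energies in $\hbar eB_\parallel/m$. Up
to a constant,
\begin{equation}
\label{disp}
E=\lambda(\xi)-\beta\xi+\tfrac12k_y^2,\qquad \xi=k+\beta ,
\end{equation}
where $\lambda$ is the lowest eigenvalue of
$\frac12[-\partial_z^2+(z+\xi)^2]$ on $z>0$ with $\psi(0)=0$. Write
$\sigma=d\lambda/d\xi$ and $G=d^2\lambda/d\xi^2$. We need three
properties:
\begin{equation}
\label{three}
G>0,\qquad \frac{d}{d\xi}\frac G\sigma\le0,\qquad \frac{dG}{d\xi}>0 .
\end{equation}
The first is known from the theory of zeros of Hermite functions
\cite{EM}. The third is of the Griffiths-Hurst-Sherman type, and our
proof of it is modelled on that for even potentials \cite{EMN}.

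The Hellmann-Feynman theorem and (\ref{p}) give
$\sigma=\int(z+\xi)\rho\,dz=p(0)=\psi'(0)^2/2>0$. Since
$p'=-(z+\xi)\rho$ and $p(\infty)=0$, the function $p$ is positive
everywhere. Second-order perturbation theory, in the form (\ref{K}),
yields
\begin{equation}
\label{G}
G=\min_{u(0)=0}\int\big[\tfrac14\rho\,u''^2+3pu'^2+\rho(1-u)^2\big]dz>0 .
\end{equation}
Next, $L=-\psi'/\psi$ obeys $L'=L^2-(z+\xi)^2+2\lambda$. We
differentiate this equation three times with respect to $\xi$ and
integrate each result with the factor $\rho$. With
$A=\partial L/\partial\xi$ and $\bar z=\int z\rho\,dz$, we obtain
\begin{gather}
\rho A=2\int_z^\infty(z-\bar z)\rho\,dz>0,\qquad
\rho A_\xi=-2\int_z^\infty(A^2-1+G)\rho\,dz,\nonumber\\
1-G=\int\rho A^2dz,\qquad \frac{dG}{d\xi}=-3\int\rho AA_\xi\,dz .
\label{ric}
\end{gather}

For the second property, note that
$\partial_\xi\ln(\rho/\sigma)=-2\int_0^zA\,dz<0$. The function
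$(z+\xi)\rho/\sigma$ has unit integral for every $\xi$. Its derivative
with respect to $\xi$ is $(\rho/\sigma)[1-2(z+\xi)\int_0^zA\,dz]$, which
changes sign once, from plus to minus. Its integral from $z$ to
infinity, $p/\sigma$, therefore decreases with $\xi$. Thus every
coefficient in (\ref{G}), divided by $\sigma$, decreases, and so does
$G/\sigma$.

For the third property we differentiate with respect to $z$ instead,
\begin{equation}
L'''-2LL''=2(L'^2-1),\qquad A'''-2LA''=4L'A'+2L''A .
\end{equation}
At the wall $L'\to\infty$ and $A'\to2\bar z/3$. At infinity $L'\to1$ and
$A'\to0$, by the asymptotic expansion of the parabolic cylinder
function. Since $L'=2p/\rho>0$, the first equation excludes a minimum of
$L'$ below 1. Then $(\rho L'')'=2\rho(L'^2-1)\ge0$, which implies
$L''\le0$. The second equation now excludes a negative minimum of $A'$.
So $A$ increases with $z$, and (\ref{ric}) gives $A_\xi<0$ and
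$dG/d\xi>0$.

By (\ref{three}) the Fermi contour is convex at all fields. It is the
phase trajectory of a particle in the potential
$U(\xi)=\lambda-\beta\xi+\rm const$, with the period $\tau=2\pi m_c/m$.
The minimum $U=0$ lies at the point $\xi_0$ where $\sigma=\beta$, and we
count $E_F$ from it. Averages along the orbit satisfy
$\langle\sigma\rangle=\beta$, $S_F=\tau\langle k_y^2\rangle$ and
$\langle U\rangle+\frac12\langle k_y^2\rangle=E_F$. According to
(\ref{three}), $\xi$ is a concave and $\lambda$ a convex function of
$\sigma$. Jensen's inequality gives $\langle\xi\rangle\le\xi_0$ and
$\langle\lambda\rangle\ge\lambda(\xi_0)$, that is,
$0\le\beta(\xi_0-\langle\xi\rangle)\le\langle U\rangle$.

In our units $S_F\propto B_\parallel^{-1}$ at fixed $N_e$, and
$\beta\propto B_\parallel^{-3/2}$. Using
$\partial S_F/\partial E_F=\tau$ and
$\partial S_F/\partial\beta=\tau(\langle\xi\rangle-\xi_0)$, we find
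\begin{equation}
\label{dE}
0<-\frac{dE_F}{d\ln B_\parallel}=\langle k_y^2\rangle
+\tfrac32\beta(\xi_0-\langle\xi\rangle)\le2E_F .
\end{equation}
Put $U=E_Fs$ and $dU/d\xi=\sqrt{E_F}\,v_\pm(s)$ on the two sides of the
minimum, and regard $G$ as a function of $\sigma$. Then
\begin{equation}
\label{tau}
\tau=\sqrt2\sum_\pm\int_0^1\frac{ds}{|v_\pm(s)|\sqrt{1-s}},\qquad
s=\int_0^{v_\pm(s)}\frac{v\,dv}{G(\beta+\sqrt{E_F}\,v)} .
\end{equation}
At fixed $v$, the derivative of the argument of $G$ with respect to
$\ln B_\parallel$ is $-\frac32\beta-\kappa\sqrt{E_F}\,v$, where
$0<\kappa\le1$ by (\ref{dE}). It is negative, because $\sigma>0$ means
$\sqrt{E_F}\,v>-\beta$. As the field grows, $G$ therefore decreases,
both $|v_\pm(s)|$ decrease, and $\tau$ increases strictly. This is the
first statement in (\ref{tri}).

For the second statement we use the known expansion
$\lambda-\frac12\sim\pi^{-1/2}|\xi|e^{-\xi^2}$ as $\xi\to-\infty$
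\cite{HPS}. By convexity, $\sigma$ lies between the increments of
$\lambda$ over the two adjacent unit intervals, so
$\ln\sigma\sim-\xi^2$. Since $\ln\sigma$ is concave, this relation may
be differentiated. It gives $G_0\equiv G(\beta)\sim2\beta\sqrt{\ln(1/\beta)}$.
For any small $\delta>0$, (\ref{three}) ensures $|G/G_0-1|\le\delta$ in
the range $|\sigma-\beta|\le\delta\beta$. The largest orbit within this
range has an area of order $\delta^2\beta^2G_0^{-3/2}$, which scales as
$\beta^{1/2}$ up to a logarithm. The Fermi area scales as $\beta^{2/3}$,
so the Fermi contour eventually lies inside that orbit. Equation
(\ref{tau}) then gives $m_c/m\sim G_0^{-1/2}$, which completes the proof
of (\ref{tri}).

Let us apply the results to the sample of Ref.~\cite{Src}. Its
parameters are $N_e=5.2\times10^{11}\,\rm cm^{-2}$, a relative
permittivity of 12.9, and acceptor levels $E_a=1.514$~eV below the
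conduction band. The two acceptor concentrations considered there,
$N_a=1.3\times10^{14}$ and $2.3\times10^{14}\,\rm cm^{-3}$, give
$N_d\approx(2\varepsilon N_aE_a)^{1/2}/e=5.3\times10^{10}$ and
$7.0\times10^{10}\,\rm cm^{-2}$. The ratio $N_e/N_d$ is 9.8 or 7.4, and
(\ref{ratio}) applies.

An estimate, as distinct from a bound, is obtained by inserting
$u\propto z$ and the Fang-Howard density $\rho=\frac12b^3z^2e^{-bz}$
\cite{FH} into (\ref{K}). With
$b^3=12me^2(N_d+11N_e/32)/\varepsilon\hbar^2$, it reads
\begin{equation}
\frac{m_r-m}{m}\approx6\Big(\frac{eB_\parallel}{\hbar b^2}\Big)^2,\qquad
R\approx\frac{6N_e+32N_d}{11N_e+32N_d}.
\end{equation}
For a band mass of 0.067 and $B_\parallel=5$~T, the SdH mass increases
by 4.8\% or 4.2\%, close to the reported value. The resonance mass
increases by only 3.1\% or 2.8\%. The data of Ref.~\cite{Src} were found
to agree acceptably with each other, but they are not a clean test of
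this difference. The SdH masses came from single peaks with limited
accuracy, and the resonance was measured at a tilt of $44^\circ$, where
the finite frequency raises $m_r$, as allowed by (\ref{two}).

We conclude that the Fermi contour alone determines the SdH mass, while
the cyclotron resonance also involves the screening of the charge that
oscillates across the layer. The relations (\ref{sum}) and (\ref{two})
include all interaction effects. The inequality $m_r<m_c$ and the bound
(\ref{ratio}) omit exchange and correlation, which can separate the two
masses even at $B_\parallel=0$ \cite{Kas}, and (\ref{ratio}) also omits
penetration into the barrier. Monotonicity at all fields is proved for
the triangular well and remains open for the self-consistent potential.
A measurement of both masses on one sample at small $B_\perp$ would test
(\ref{main}) and (\ref{ratio}) and would give the screened and the
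unscreened polarizability separately.

\end{document}
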